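\documentclass[twoside,12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{latexsym}
\begin{document}

\begin{center}
{\Large \bf
Solutions of the bootstrap equations \\
with a prescribed leading trajectory
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}
\label{sec-introduction}
\mbox{}

There are two ways to learn what the bootstrap equations say about a
spectrum of resonances. One can combine the equations into a
contradiction and so exclude a spectrum. Or one can solve them and so
show that a spectrum is allowed. Only the second way can tell when the
list of restrictions is complete.

In the form used below, the equations were derived by A.~Vereshagin,
V.~Vereshagin and K.~Semenov-Tian-Shansky \cite{VVS}. They express the
agreement of the Cauchy expansions of a meromorphic, polynomially
bounded amplitude in two intersecting layers. In \cite{VVS} the system
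was solved for a function with one pole in each layer, and it was
studied on the example of the Lovelace amplitude. For an infinite
spectrum, the problems of solving it and of finding its independent
parameters were left open.

The first way has since led to strong results. Suppose that the
couplings are real, so that the residues have nonnegative partial
waves. Let $M_J$ be the lowest mass at which a spin $\geq J$ is
exchanged. Berman \cite{Berman} and Berman and Geiser \cite{BG} showed
that $M_{J+1} \leq M_J^2/M_{J-1}$. This was recently improved by Berman
and Riva \cite{BR} and by Banerjee, Chakraborty, Gupta and Majumdar
\cite{BCGM} (see \cite{HLT} for photons and gravitons) to
\begin{equation}
M_J < M_{J+1} \leq 2M_J - M_{J-1}\ .
\label{concave}
\end{equation}
It is also proved in \cite{BR} that
\begin{equation}
M_J^2 = O(J^{\nu})\ , \qquad
\nu = \sqrt{2}\,\log (1+\sqrt{2}) \approx 1.25\ .
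\label{growth}
\end{equation}
Under additional assumptions one obtains more: Nevanlinna--Pick
inequalities for the masses \cite{BCGM}, and the asymptotic linearity of
$M_J^2$ \cite{CKSZ}.

Much less is known in the second direction. The Veneziano amplitude and
its hypergeometric deformation \cite{CR1} have linear trajectories.
Superpositions with different slopes \cite{VYO}, \cite{dR} can bend the
leading trajectory, but positive sums of this kind keep $M_J^2$ concave,
which is much more restrictive than (\ref{concave}). The poles of the
unitary Coon amplitude \cite{Coon} accumulate at a finite mass. The
``bespoke'' amplitudes of Cheung and Remmen \cite{CR2} have adjustable
spectra, but all those with asymptotically nonlinear trajectories
violate positivity \cite{BSVW}. Curved trajectories have also been
explored numerically \cite{EFT}. We know of no earlier proof that
(\ref{concave}) cannot be improved.

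In this paper we prove a converse of (\ref{concave}).
{\em Every increasing, unbounded, strictly concave sequence $M_J$ with
$M_J^2 = O(J)$ is the leading trajectory of an exact solution of the
bootstrap equations. The solution is meromorphic, has finitely many
spins at each mass, and has nonnegative partial waves at all levels.}
The couplings on the trajectory can be prescribed too, provided that
they decrease fast enough. Thus (\ref{concave}) is optimal at every
finite spin, and a leading trajectory need not be asymptotically linear.

Sections \ref{sec-preliminaries} and \ref{sec-forms} set up the problem.
Sections \ref{sec-pochhammer} and \ref{sec-change} contain two
statements on positivity. They are used in Sec.~\ref{sec-elementary} to
build elementary solutions, from which the general one is assembled in
Sec.~\ref{sec-prescribed}. The third layer is treated in
Sec.~\ref{sec-third}, and the consequences are collected in
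Sec.~\ref{sec-parameters}.

\section{Preliminary notes}
\label{sec-preliminaries}
\mbox{}

We consider the scattering of scalars of mass $m \geq 0$ in $D=3+1$
dimensions, so that $s+t+u=4m^2$. Until Sec.~\ref{sec-third} the
amplitude is symmetric in $s$ and $t$ and has no poles in $u$, as in the
string example of \cite{VVS}.

By a {\em spectrum} we mean a nonempty set of points $x > 4m^2$ with no
finite accumulation point, together with nonzero polynomials
\begin{equation}
r_x(t) = \sum_J g^2_{x,J}\, P_J \left( 1+\frac{2t}{x-4m^2} \right)
\equiv \sum_q r_{x,q}\, t^q\ , \qquad g^2_{x,J} \geq 0\ .
\label{residue}
\end{equation}
Here $P_J$ are the Legendre polynomials and the sums are finite. Since
$P_J(1+v)$ has positive coefficients as a polynomial in $v$, we have
$r_{x,q}>0$ for $q \leq \deg r_x$. In particular,
$|r_x(t)| \leq r_x(|t|)$. The {\em leading masses} and the
{\em leading couplings} are
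\begin{equation}
M_J^2 = \min \{ x:\ \deg r_x \geq J \}\ , \qquad
g_J^2 = g^2_{M_J^2,\, J}\ .
\label{leading}
\end{equation}

It is easier to check positivity with the Chebyshev polynomials of the
second kind,
\begin{equation}
\frac{1}{1-2z\xi+\xi^2} = \sum_{l=0}^{\infty} U_l(z)\, \xi^l\ .
\label{gen}
\end{equation}
We call a polynomial $p(w)$ {\em admissible on the interval} $[a,b]$ if
\begin{equation}
p(w) = \sum_l p_l\, U_l \left( \frac{2w-a-b}{b-a} \right) ,
\qquad p_l \geq 0\ .
\label{admissible}
\end{equation}
The factor $w-w_0$ is admissible whenever $w_0 \leq (a+b)/2$. A product
of admissible polynomials is admissible, because
$U_k U_l = U_{|k-l|} + U_{|k-l|+2} + \ldots + U_{k+l}$. Finally, each
$U_l$ is a combination of Legendre polynomials with nonnegative
coefficients (\cite{AAR}, Sec.~7.1). Hence a polynomial in $t$ that is
admissible on $[4m^2-x,\,0]$ has the form (\ref{residue}).

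\section{The Cauchy forms and the bootstrap equations}
\label{sec-forms}
\mbox{}

An amplitude that decreases in the layers $t \sim 0$ and $s \sim 0$ has
two Cauchy forms without correcting polynomials:
\begin{equation}
A(s,t) = \sum_x \frac{r_x(t)}{x-s} = \sum_x \frac{r_x(s)}{x-t}\ .
\label{cauchy}
\end{equation}
Comparing their Taylor coefficients at the origin, one obtains the
{\em bootstrap equations}
\begin{equation}
a_{kq} = a_{qk} \quad (k,q=0,1,\ldots)\ , \qquad
a_{kq} \equiv \sum_x \frac{r_{x,q}}{x^{k+1}}\ .
\label{boot}
\end{equation}
We call a spectrum a {\em solution} if it satisfies (\ref{boot}) and
$a_{00} < \infty$. All the other sums then converge:
$$
a_{kq} \leq M_0^{-2k} a_{0q} = M_0^{-2k} a_{q0}
\leq M_0^{-2k-2q} a_{00}\ .
$$
Since $a_{0K}=a_{K0}>0$, every spin occurs. Since the poles do not
accumulate, $M_J \to \infty$. Growing amplitudes are considered in
Sec.~\ref{sec-parameters}.

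Let us check that a solution defines an amplitude. All terms being
nonnegative for $t \geq 0$, we may reorder the sums and obtain
\begin{equation}
f_K(t) \equiv \sum_x \frac{r_x(t)}{x^{K+1}}
= \sum_q a_{qK}\, t^q
= \sum_{x \geq M_K^2} \frac{r_{x,K}}{x}
  \sum_q \left( \frac{t}{x} \right)^q .
\label{fK}
\end{equation}
Thus $f_K(t)$ is finite for $0 \leq t<M_K^2$ and infinite for
$t \geq M_K^2$. It follows that
\begin{equation}
A(s,t) = \sum_{k=0}^{K-1} s^k \sum_x \frac{r_{x,k}}{x-t}
+ \sum_x \left( \frac{s}{x} \right)^K \frac{r_x(t)}{x-s}
\label{subtracted}
\end{equation}
converges absolutely and locally uniformly, away from its poles, for all
$s$ and $|t|<M_K^2$. For every $K$ its Taylor series at the origin is
$\sum a_{kq}s^kt^q$. So the expressions (\ref{subtracted}) continue one
another, and we arrive at the following statement.

\medskip
\noindent {\bf (A)}
{\em Every solution defines a function $A(s,t)=A(t,s)$ that is
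meromorphic in ${\bf C}^2$. Its only singularities are simple poles at
$s=x$ and $t=x$, with the polynomial residues $r_x$. For $|t|<M_K^2$ it
has the Cauchy form (\ref{subtracted}).}
\medskip

This is the sense in which we understand polynomial boundedness. By
dominated convergence, (\ref{subtracted}) gives $A=o(|s|^K)$ at fixed
regular $t$, outside any sector around the positive $s$ axis.

The equations (\ref{boot}) are linear in the residues. Therefore
{\em a series of solutions with positive coefficients is a solution,
provided that its poles do not accumulate and its $a_{00}$ is finite}.
By (\ref{subtracted}), its amplitude is the corresponding series of
amplitudes.

For completeness we recall why (\ref{concave}) is necessary; the
argument is essentially that of \cite{BCGM}. The function
$P_J(\cosh\theta)$ is a positive combination of exponentials
$e^{l\theta}$. Hence $r_x(p^2)$ is nondecreasing and logarithmically
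convex in the variable
$\theta_x(p)=2\,{\rm arcsinh}\,(p/\sqrt{x-4m^2})$, $p \geq 0$. Take
$0 \leq p_{\pm}<M_{K\pm1}$ and $0 \leq p<(p_-+p_+)/2$. Since
$\sqrt{x}\,\theta_x(p) \to 2p$, for all large $x$ we have
$2\theta_x(p) \leq \theta_x(p_-)+\theta_x(p_+)$, and so
$r_x(p^2)^2 \leq r_x(p_-^2)\, r_x(p_+^2)$. The Cauchy--Schwarz
inequality now shows that $f_K(p^2)$ is finite, that is, $p<M_K$. This
gives $M_{K-1}+M_{K+1} \leq 2M_K$. A concave, nondecreasing, unbounded
sequence is strictly increasing, and (\ref{concave}) follows.

\section{Positivity of Pochhammer symbols}
\label{sec-pochhammer}
\mbox{}

The residues of string-like amplitudes are Pochhammer symbols
$(w+\sigma)_n=\prod_{i=0}^{n-1}(w+\sigma+i)$. Their partial waves have
been studied in \cite{AEHM}, \cite{MS}, \cite{Mansfield}, \cite{CY}. We
need a criterion that is uniform in the level and in the interval. The
short proof below follows Askey's idea of comparing three-term
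recurrences \cite{Askey}.

\medskip
\noindent {\bf (B)}
{\em The polynomial $(w+\sigma)_n$ is admissible on $[a,b]$ if}
\begin{equation}
\sigma + b \geq 1\ , \qquad
\sigma + \frac{n-1}{2} + \frac{a+b}{2} \geq 0\ .
\label{condB}
\end{equation}

Put $L=b-a$ and $w=(a+b)/2+Lz/2$, and suppose first that $n \leq L$.
Then
\begin{equation}
\left( \frac{4}{L} \right)^n (w+\sigma)_n =
\prod_{i=0}^{n-1}
\left[ 2z+\eta+\frac{4}{L}\left( i-\frac{n-1}{2} \right) \right] ,
\label{product}
\end{equation}
where $\eta \geq 0$ is $4/L$ times the second expression in
(\ref{condB}). The numbers $i-(n-1)/2$ are the eigenvalues of the
angular momentum component $J_1$ in the $n$-dimensional representation.
In the standard basis this matrix is tridiagonal, with zero diagonal and
with off-diagonal entries $\frac12\sqrt{k(n-k)}$, $k=1,\ldots,n-1$ (the
Sylvester--Kac matrix). So (\ref{product}) is a tridiagonal determinant
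with $2z+\eta$ on the diagonal. The squares of its off-diagonal entries
are
$$
d_k = \frac{4k(n-k)}{L^2} \leq \frac{n^2}{L^2} \leq 1\ .
$$

Such a determinant is a sum over the coverings of a row of $n$ sites by
single sites, of weight $2z+\eta$, and by adjacent pairs $(k,k+1)$, of
weight $-d_k$. With the weights $2z$ and $-1$, a row of $l$ sites gives
$U_l(z)$. Split our weights as $2z+\eta$ and $-1+(1-d_k)$, expand, and
call a tile {\em marked} if it carries the second summand. Fix the
marked tiles. Their total weight is a nonnegative number. The sum over
the unmarked tiles is the product of the polynomials $U_l(z)$, one for
each remaining run of $l$ sites. Every such product is admissible, and
so is (\ref{product}). Only the second condition in (\ref{condB}) has
been used so far.

Now let $n>L$, and let $n'$ be the integer part of $L$. The first $n'$
factors form $(w+\sigma)_{n'}$. This polynomial is admissible by the
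previous case, because
$$
\sigma+\frac{n'-1}{2}+\frac{a+b}{2} = (\sigma+b)+\frac{n'-1-L}{2} > 0\ .
$$
Each remaining factor has its zero at $-\sigma-i \leq b-1-n' < a$ and is
admissible too. This proves (B).

\section{A change of variable that preserves positivity}
\label{sec-change}
\mbox{}

To bend a linear trajectory we replace the momentum transfer by a root
$w$ of the equation
\begin{equation}
t = \frac{w^2}{w+h}\ , \qquad h>0\ .
\label{curve}
\end{equation}
For $0<w \ll h$ the mass $\sqrt{t}$ is linear in $w$, and for $w \gg h$
its square is linear in $w$. Summing over the roots of such an equation
keeps the residues polynomial; this is the device of Cheung and Remmen
\cite{CR2}. We use it in one channel only, and with a particular weight:
\begin{equation}
(Tp)(t) = \frac{1}{2\pi i} \oint \frac{p(w)\, dw}{w^2-t(w+h)}
= \frac{p(w_+)-p(w_-)}{w_+-w_-}\ .
\label{T}
\end{equation}
The contour surrounds the two roots $w_{\pm}(t)$. We have $T1=0$, $Tw=1$
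and $Tw^{n+1}=t\,Tw^n+ht\,Tw^{n-1}$. Hence $T$ maps a polynomial of
degree $n \geq 1$ to a polynomial of degree $n-1$.

The reason for choosing this weight is the following property. For
$L>4h$ put
\begin{equation}
\lambda = \sqrt{1-\frac{4h}{L}}\ , \qquad
I_L = \left[ -\frac{L}{2}(1+\lambda),\ -\frac{L}{2}(1-\lambda) \right] .
\label{IL}
\end{equation}
The midpoint of $I_L$ is $-L/2$, and its right end is
$-2h/(1+\lambda)>-2h$.

\medskip
\noindent {\bf (C)}
{\em If $p$ is admissible on $I_L$, then $Tp$ is admissible on $[-L,0]$.}
\medskip

To prove this, introduce $\zeta$ by
$w=-L/2+(\lambda L/4)(\zeta+\zeta^{-1})$. Then
$p=\sum_l p_l\, U_l((\zeta+\zeta^{-1})/2)$ with $p_l \geq 0$. Using
$h=L(1-\lambda^2)/4$, we find
\begin{equation}
w = \frac{L}{4\zeta}\,(\lambda-2\zeta+\lambda\zeta^2)\ , \qquad
w+h = \frac{L}{4\zeta}\,(\lambda-\zeta)(1-\lambda\zeta)\ .
\label{wzeta}
\end{equation}
Define
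\begin{equation}
\xi = \frac{\zeta(1-\lambda\zeta)}{\lambda-\zeta}
= \lambda\zeta + \frac{(1-\lambda^2)\,\zeta}{\lambda-\zeta}\ .
\label{xi}
\end{equation}
Since $1-\xi=(\lambda-2\zeta+\lambda\zeta^2)/(\lambda-\zeta)$, the
formulae (\ref{wzeta}) give $w^2/(w+h)=L(1-\xi)^2/(4\xi)$. For
$t=L(z-1)/2$ with $-1 \leq z \leq 1$, this means
$$
\frac{w^2}{w+h}-t = \frac{L}{4\xi}\,(1-2z\xi+\xi^2)\ .
$$
For small $\zeta$ we may therefore use (\ref{gen}):
\begin{equation}
\frac{1}{w^2-t(w+h)} = \sum_{J=0}^{\infty} U_J(z)\,
\frac{16\,\zeta\,\xi^{J+1}}{L^2(\lambda-\zeta)(1-\lambda\zeta)}
\equiv \sum_{J,l \geq 0} U_J(z)\, K_{Jl}\, \zeta^{l+1}\ .
\label{kernel}
\end{equation}
As $0<\lambda<1$, the second form of (\ref{xi}) shows that $\xi$ has
positive Taylor coefficients in $\zeta$. Hence all $K_{Jl} \geq 0$.

For the contour in (\ref{T}) take the image of a small clockwise circle
in $\zeta$. With
$U_l((\zeta+\zeta^{-1})/2)=(\zeta^{-l-1}-\zeta^{l+1})/(\zeta^{-1}-\zeta)$
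we obtain, for $k \geq 0$,
$$
\frac{1}{2\pi i}\oint
U_l\!\left( \frac{\zeta+\zeta^{-1}}{2} \right) \zeta^{k+1}\, dw
= \frac{\lambda L}{4}\,
\mathop{\rm Res}_{\zeta=0}\, \zeta^k(\zeta^{-l-1}-\zeta^{l+1})
= \frac{\lambda L}{4}\, \delta_{kl}\ .
$$
Thus $Tp=(\lambda L/4)\sum_J U_J(z)\sum_l K_{Jl}\,p_l$, which proves (C).

\section{Bootstrap equations: an elementary solution}
\label{sec-elementary}
\mbox{}

We start from the hypergeometric amplitude of \cite{CR1}. For a positive
integer $\rho$ put
\begin{equation}
H(\alpha,\beta) = \sum_{n=0}^{\infty} \frac{\varphi_n(\beta)}{n-\alpha}\ ,
\qquad
\varphi_n(\beta) = \frac{(\rho+1+\beta)_n}{(\rho+1)_n}\ .
\label{H}
\end{equation}
Since $\varphi_n(\beta)=O(n^{{\rm Re}\,\beta})$ locally uniformly in
$\beta$, the series converges for ${\rm Re}\,\beta<0$. It is known that
\begin{equation}
H(\alpha,\beta)=H(\beta,\alpha)\ , \qquad
{\rm Re}\,\alpha<0\ , \quad {\rm Re}\,\beta<0\ .
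\label{Hsym}
\end{equation}
Indeed,
$-\alpha H={}_3F_2(1,\rho+1+\beta,-\alpha;\ \rho+1,1-\alpha;\ 1)$, and
(\ref{Hsym}) is a case of Kummer's transformation (\cite{AAR},
Corollary~3.3.5):
\begin{multline*}
{}_3F_2(a_1,a_2,a_3;\ b_1,b_2;\ 1) \\
= \frac{\Gamma(b_2)\Gamma(\omega)}{\Gamma(b_2-a_1)\Gamma(\omega+a_1)}\
{}_3F_2(a_1,b_1-a_2,b_1-a_3;\ b_1,\omega+a_1;\ 1)\ .
\end{multline*}
Here $\omega=b_1+b_2-a_1-a_2-a_3$, and the real parts of $\omega$ and
$b_2-a_1$ must be positive. In our case these two numbers are $-\beta$
and $-\alpha$.

Fix $c>0$ and $h>0$, and put
\begin{equation}
X=c+4h\ , \qquad \rho \geq X+c\ , \qquad
y_k=\frac{(k+c)^2}{k+c+h} \quad (k=0,1,\ldots)\ .
\label{param}
\end{equation}
The sequence $y_k$ increases to infinity, and $y_k<k+c$. We assume that
$4m^2<y_0$. For small $s$ and $t$ define
\begin{equation}
F(s,t) = \frac{1}{2\pi i} \oint_{|w|=c/2}
\frac{H(s-X,\,w-c)\, dw}{w^2-t(w+h)}\ .
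\label{F}
\end{equation}
Both arguments of $H$ have negative real parts. We may therefore insert
either of the two series related by (\ref{Hsym}) and integrate term by
term. In the second series the pole $w=k+c$ lies outside the contour.
The result is
\begin{equation}
F(s,t) = \sum_{n=1}^{\infty} \frac{R_n(t)}{X+n-s}
= \sum_{k=0}^{\infty} \frac{\widetilde R_k(s)}{y_k-t}\ ,
\label{dual}
\end{equation}
\begin{equation}
R_n = T\,[\varphi_n(w-c)]\ , \qquad
\widetilde R_k(s) = \frac{\varphi_k(s-X)}{k+c+h}\ .
\label{RR}
\end{equation}
The degrees of $R_n$ and $\widetilde R_k$ are exactly $n-1$ and $k$.
Both series converge uniformly in a complex neighbourhood of the origin.

Let us check positivity. The residue $\widetilde R_k$ must be admissible
on $[-L,0]$ with $L=y_k-4m^2$, so that $0<L<k+c$. It is a positive
multiple of $(s+\sigma)_k$ with $\sigma=\rho+1-X \geq c+1$. Both
conditions (\ref{condB}) hold, because $\sigma \geq 1$ and
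$$
\sigma+\frac{k-1}{2}-\frac{L}{2} > c+1-\frac{1+c}{2} > 0\ .
$$

The residue $R_n$ must be admissible on $[-L,0]$ with $L=X+n-4m^2$. Here
$L>4h$, since $4m^2<c$. By (C), it is enough that $(w+\sigma)_n$ be
admissible on $I_L$, where now $\sigma=\rho+1-c \geq X+1$. The conditions
(\ref{condB}) hold again, because $\sigma-2h>1$ and
$$
\sigma+\frac{n-1}{2}-\frac{L}{2} \geq X+1-\frac{1+X}{2} > 0\ .
$$

Now take the spectrum formed by both sets of poles, adding the residues
if two poles coincide. Write $F=\sum b_{kq}s^kt^q$. By (\ref{dual}), the
poles $X+n$ contribute $b_{kq}$ to the sum $a_{kq}$, and the poles $y_j$
contribute $b_{qk}$. Hence (\ref{boot}) holds, and the amplitude is
$F(s,t)+F(t,s)$. Changing the unit of squared mass by a factor $\kappa$,
we obtain the following statement.

\medskip
\noindent {\bf (D)}
{\em For all $c,h,\kappa>0$ with $\kappa y_0>4m^2$ there is a solution
with two series of poles. The poles $\kappa y_k$ $(k \geq 0)$ carry
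spins up to exactly $k$. The poles $\kappa(X+n)$ $(n \geq 1)$ carry
spins up to exactly $n-1$.}
\medskip

We call it an {\em elementary} solution. Its lowest pole is
$\kappa y_0$.

\section{Solutions with a prescribed leading trajectory}
\label{sec-prescribed}
\mbox{}

Let a sequence $2m<M_0<M_1<\ldots$ be given, such that
\begin{equation}
M_{J+1}-M_J<M_J-M_{J-1} \quad (J \geq 1)\ , \qquad
M_J \to \infty\ , \qquad M_J^2=O(J)\ .
\label{hyp}
\end{equation}
For each spin $i$ we will find an elementary solution that touches this
sequence at $J=i$ and is heavier at all other spins.

Choose a number $\delta_i$ with
$M_{i+1}-M_i<\delta_i<M_i-M_{i-1}$; for $i=0$ only the first inequality
is required. By strict concavity, the straight line
\begin{equation}
\ell_i(k)=M_i+\delta_i(k-i) \equiv \delta_i(k+c)
\label{line}
\end{equation}
satisfies $\ell_i(k)>M_k$ for every $k \neq i$. In particular
$\ell_i(0) \geq M_0>0$, so the number $c$ defined by (\ref{line}) is
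positive. Use this $c$ in (D) and put $\kappa=\delta_i^2(i+c+h)$. Then
\begin{equation}
\kappa y_k = \ell_i(k)^2\, \frac{i+c+h}{k+c+h}\ .
\label{touch}
\end{equation}
It remains to choose $h$. By (\ref{hyp}) there is a constant $C$ with
$M_k^2 \leq C(k+c)$ for all $k \geq 0$. Fix an integer $K$ larger than
both $i$ and $2C/\delta_i^2$, and let $h \geq K$. We go through all the
poles.

\begin{itemize}
\item
For $k=i$, formula (\ref{touch}) gives $\kappa y_i=M_i^2$.
\item
For $k<i$, it gives $\kappa y_k>\ell_i(k)^2>M_k^2$.
\item
For $k \geq K$,
$$
\kappa y_k \geq \delta_i^2\,(k+c)\,\frac{(k+c)\,h}{k+c+h}
\geq \frac{\delta_i^2 K}{2}\,(k+c) > M_k^2\ .
$$
\item
For the finitely many $k$ with $i<k<K$, we have
$\kappa y_k \to \ell_i(k)^2>M_k^2$ as $h \to \infty$. We fix $h$ so
large that $\kappa y_k>M_k^2$ for each of them.
\item
For the second series,
$\kappa(X+n) \geq \delta_i^2 h\,(n+c)>M_n^2>M_{n-1}^2$.
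\end{itemize}

In particular $\kappa y_0 \geq M_0^2>4m^2$, so (D) applies. Denote the
resulting elementary solution by $A_i$. Every pole of $A_i$ whose
residue has degree $d$ lies at $x \geq M_d^2$. Equality occurs for
exactly one pole, and that pole has $d=i$. Normalize $A_i$ so that the
coefficient of $P_i$ at $x=M_i^2$ equals $1$, and put
$W_i=A_i(0,0)>0$.

The poles of all the $A_i$, taken together, do not accumulate. Indeed,
by (\ref{touch}) the lowest pole of $A_i$ is at least $\ell_i(0)^2$.
For every fixed $k$,
$$
\ell_i(0)=\ell_i(k)-k\delta_i \geq M_k-k\delta_i\ .
$$
By (\ref{hyp}), $\delta_i<(M_i-M_0)/i \to 0$ as $i \to \infty$. So
$\liminf \ell_i(0) \geq M_k$ for every $k$, and
$\ell_i(0) \to \infty$. Only finitely many $A_i$ have poles below any
given mass.

Consequently, for any positive numbers $g_i^2$ with
$\sum W_i g_i^2<\infty$, the series
\begin{equation}
A(s,t)=\sum_{i=0}^{\infty} g_i^2\, A_i(s,t)
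\label{sum}
\end{equation}
is a solution. None of its terms contains a spin $\geq J$ below the mass
$M_J$. At the mass $M_J$ the highest spin is $J$, and it comes from
$A_J$ alone. We have proved our main result.

\medskip
\noindent {\bf Theorem.}
{\em Let $2m<M_0<M_1<\ldots$ satisfy (\ref{hyp}). There are numbers
$W_J>0$ with the following property. For every sequence $g_J^2>0$ with
$\sum W_J g_J^2<\infty$, the bootstrap equations (\ref{boot}) have a
solution whose leading masses are $M_J$ and whose leading couplings are
$g_J^2$. Its amplitude (\ref{sum}) has all the properties listed in
(A), and all its partial waves are nonnegative.}

\section{The Cauchy form in the third layer}
\label{sec-third}
\mbox{}

The analyticity conditions of \cite{VVS} also concern the layer
$u \sim 0$. Let us show that the amplitudes (\ref{sum}) satisfy
\begin{equation}
A(s,t)=\sum_x r_x(4m^2-x-u)
\left( \frac{1}{x-s}+\frac{1}{x-t} \right) , \qquad |u|<M_0^2\ .
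\label{third}
\end{equation}
The Legendre polynomials in this formula have the argument
$-1-2u/(x-4m^2)$. Hence $|r_x(4m^2-x-u)| \leq r_x(|u|)$, and by
(\ref{fK}) the series converges absolutely. By linearity and analytic
continuation, it is enough to prove (\ref{third}) for an elementary
solution with $\kappa=1$ and for small real $u$. We may then assume that
$e \equiv s+t=4m^2-u$ satisfies $|e|<c$, and that no pole in $s$
coincides with a pole in $t$ on this line.

Since $\rho$ is an integer,
$\varphi_n(\beta)=\rho!\,(\beta+1)_{n+\rho}/[(\beta+1)_{\rho}\,(n+\rho)!]$.
The pole expansion of Euler's $B$-function then gives
\begin{equation}
H(\alpha,\beta)=(-1)^{\rho}\rho!\,
\frac{\Gamma(-\alpha-\rho)\,\Gamma(-\beta-\rho)}
     {\Gamma(-\alpha-\beta-\rho)}
-\sum_{l=0}^{\rho-1}
\frac{\rho!}{l!\,(\beta+l+1)_{\rho-l}\,(l-\rho-\alpha)}\ .
\label{closed}
\end{equation}
The meromorphic continuation of (\ref{F}) is
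$$
F(s,t)=\frac{H(s-X,\,w_+-c)-H(s-X,\,w_--c)}{w_+-w_-}\ .
$$
Let $s \to \infty$ with $t=e-s$. Then $w_+=t+h+O(1/s)$ and
$w_-=-h+O(1/s)$. We use the circles $|s|=R+j$, $j=1,2,\ldots$, and
choose $R$ so that they stay at a fixed distance from the points
congruent modulo $1$ to $X$, $e+h-c$, $e-X$ and $c-h$.

For the root $w_-$ the argument $\beta$ tends to $-h-c$, and the series
(\ref{H}) is $O(\log|s|)$ on these circles. For the root $w_+$ we use
(\ref{closed}). The finite sum there is $O(|s|^{-2})$, and
$\alpha+\beta$ has a finite limit, so the reciprocal $\Gamma$-function
is bounded. The numerator is $\Gamma(v)\Gamma(1-v+\gamma)$ with
$$
v=-\alpha-\rho\ , \qquad
\gamma=-\alpha-\beta-2\rho-1\ \longrightarrow\ X+c-h-e-2\rho-1<0\ .
$$
On our circles, $v$ and $v-\gamma$ stay away from the integers. Apply
the reflection formula to the first factor if ${\rm Re}\,v \leq 0$, and
to the second factor otherwise. Stirling's formula then bounds the
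product by $O(|v|^{{\rm Re}\,\gamma})$.

Thus $F(s,t)=O(|s|^{-1}\log|s|)$ on the circles, and the same estimate
holds for $F(t,s)$. Cauchy's theorem gives (\ref{third}).

One consequence concerns amplitudes with poles in all three channels.
From (\ref{cauchy}) and (\ref{third}) we find, for $|t|<M_0^2$,
\begin{multline}
A(s,t)+A(t,u)+A(u,s) \\
=\sum_x \left[ r_x(t)+r_x(4m^2-x-t) \right]
\left( \frac{1}{x-s}+\frac{1}{x-u} \right) .
\label{stu}
\end{multline}
In the square bracket the odd spins cancel and the even ones double. A
strictly concave sequence $M_0,M_2,M_4,\ldots$ can be completed to a
strictly concave sequence on all spins: take
$M_{2j+1}=(M_{2j}+M_{2j+2})/2+\epsilon_j$ with sufficiently small
$\epsilon_j>0$. Hence {\em the Theorem also holds for fully crossing
symmetric amplitudes, with $J$ running over the even spins}. This is the
converse of the even-spin bound of \cite{BCGM}.

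\section{Independent parameters}
\label{sec-parameters}
\mbox{}

Consider a finite list $2m<M_0<\ldots<M_N$ with strictly decreasing
differences. Continue it by $M_{J+1}-M_J=\epsilon/\sqrt{J+1}$ for
$J \geq N$. For small $\epsilon>0$ the resulting sequence satisfies
(\ref{hyp}). The convergence condition of the Theorem does not restrict
any finite number of couplings. Together with Sec.~\ref{sec-forms}, this
gives the following answer.

\medskip
\noindent
{\em The first $N+1$ leading masses of any solution satisfy
(\ref{concave}). Conversely, any masses above $2m$ that satisfy
(\ref{concave}) strictly, together with any positive numbers
$g_0^2,\ldots,g_N^2$, are the first $N+1$ leading masses and couplings
of a solution.}
\medskip

In the language of \cite{VVS}, these $2N+2$ quantities are independent
parameters, and renormalization prescriptions can be imposed on all of
them at once. Although the bootstrap system is infinite, it implies no
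equation among them. It implies no inequality either, apart from
positivity and (\ref{concave}), except possibly on the boundary of this
region. This does not contradict the bounds on couplings in \cite{BR}.
Those involve $a_{00}$, which we do not prescribe.

The same construction covers growing amplitudes. Multiply (\ref{sum}) by
$(s+t)^{N_0}$, where $N_0$ is a positive integer. Each residue acquires
the admissible factor $(x+t)^{N_0}$, the leading trajectory is shifted
up by $N_0$ units of spin, and the amplitude is $o(|s|^{N_0})$ in the
layer $t \sim 0$. So the Theorem holds with $N_0$ subtractions, for the
spins $J \geq N_0$. The case $N_0=1$, $m=0$ is that of pion scattering
with an Adler zero. The central masses of the $\rho$ and $f$ mesons of
spins $1$ to $6$ quoted in \cite{Berman} are $775$, $1275$, $1689$,
$2018$, $2330$ and $2470$~MeV. Their differences decrease strictly.
Hence these masses, together with {\em any} value
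$2470<M_7<2610$~MeV, begin the leading trajectory of an exact positive
solution. The window for $M_7$ given by (\ref{concave}) cannot be
narrowed without further input.

In particular, the additional assumptions behind the Nevanlinna--Pick
inequalities of \cite{BCGM} cannot be removed. Put
$\Delta_a=M_{q+a}-M_q$. Those inequalities require the matrix
$(\Delta_a+\Delta_b)/(a+b)$ to be positive semidefinite. For
$(\Delta_1,\Delta_2,\Delta_3)=(1,\,2,\,5/2)$ its determinant is
$-1/1600$. The determinant stays negative for
$(1,\,2-\epsilon,\,5/2)$ with small $\epsilon>0$. These differences are
strictly concave, so they occur in a solution.

Finally, the sequences
$$
M_J^2=M_0^2\,(J+1)^{p} \quad (0<p<1)\ , \qquad\qquad
M_J^2=M_0^2\,\log_2 (J+2)
$$
satisfy (\ref{hyp}). Thus {\em the leading spin can grow like any power
$(M^2)^{1/p}$ with $1/p>1$, and even exponentially in $M^2$}. The
corresponding amplitudes are meromorphic, crossing symmetric and
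positive, they decrease at small fixed $t$, and their poles do not
accumulate. These are the first five assumptions under which asymptotic
linearity is argued in \cite{CKSZ}. The sixth, that Regge asymptotics
extends to the region where both $s$ and $t$ are large, is therefore
indispensable for that conclusion.

\section{Conclusion}
\label{sec-conclusion}
\mbox{}

We have constructed exact solutions of the bootstrap equations with
infinitely many poles, real couplings and a prescribed leading
trajectory. Among the trajectories with $M_J^2=O(J)$, concavity of the
masses is necessary and strict concavity is sufficient. For any finite
number of spins no growth condition is needed.

Two cases lie between the necessary and the sufficient conditions, and
we have not settled them. The first is exact equality in
(\ref{concave}), which our solutions approach but do not reach. The
second is that of trajectories with unbounded $M_J^2/J$ that are still
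allowed by (\ref{growth}). Positive sums of elementary solutions cannot
produce these, because each term already contains an asymptotically
linear series of poles.

Our solutions also contain many resonances off the leading trajectory,
whose parameters we do not prescribe. And they concern a single binary
process: we make no claim that they extend to amplitudes with more legs.
What they show is that any further restriction on finitely many leading
masses, in the interior of the region (\ref{concave}), must come from
information beyond the bootstrap equations and positivity for that
process.

\end{document}
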